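\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fql}{\mathbb{F}_{q^\ell}}
\newcommand{\RN}{\mathrm{RN}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\et}{\emph{et al.}}

\begin{document}

\title{Repairing Reed-Solomon Codes\\ via Frobenius Roots and Partial Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the repair theorems of Dau \et\ for $[n,k]$ Reed-Solomon codes over $\fql$ with $n-k\ge q^m$. One erasure is repaired from $(n-1)(\ell-m)$ elements of $\fq$ by a closed formula, and this is optimal among linear schemes when $n=q^\ell$ and $n-k=q^m$. Two erasures are repaired with the same bandwidth per erasure and one round of collaboration. The proof needs none of the original conditions on $q$, $\ell$, and $m$, so the result for two erasures holds for all parameters and all lengths.
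\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{repair bandwidth} of an erasure code measures the traffic that a node failure causes in a storage system~\cite{Dimakis}. Every symbol of a codeword is kept on its own node, and a lost symbol is rebuilt by a replacement node (RN). The \emph{distributed} repair of two erasures uses two RNs, which may also communicate. The bandwidth per erasure is then the total amount of data that each RN receives from the surviving nodes and from its partner~\cite[Sec.~III]{DDKM}.

Consider a Reed-Solomon code over $\fql$ of length $n$ and redundancy $r\ge q^m$. Guruswami and Wootters~\cite{GW} repaired one erasure with $(n-1)(\ell-m)$ elements of $\fq$ when $\ell-m$ divides $\ell$, and Dau and Milenkovic~\cite{DM} removed the divisibility condition. For $m=\ell-1$, two erasures were repaired at the same cost per erasure in~\cite{DDKM,ZZ}.

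The main result of Dau \et~\cite{source} has two parts. The first is the single-erasure bound, with its optimality for $n=q^\ell$ and $r=q^m$. The second gives the same bound for each of two erasures, provided that $\fql$ has a subspace with certain special properties. Such subspaces are constructed in three cases:
\begin{itemize}
\item $q$ and $\ell$ are even and $m\ge\ell/2$;
\item $\ell/m$ is a power of $q$;
\item $\ell=q^a$ and $m=q^b-1>1$, where $a\ge b\ge1$.
\end{itemize}
The remaining parameters are left open in~\cite{source}. Later, Xu, Zhang, Wang, and Zhang~\cite{XZWZ} reduced the problem to finding a suitable linearized permutation polynomial. They constructed such polynomials in several cases and obtained one-round schemes for a much wider range of parameters.

We prove both parts, the second with no restriction on the parameters (Theorems~\ref{thm:one} and~\ref{thm:two}). There are two simplifications. First, taking $q^i$-th roots of the parity checks gives the erased symbol directly, without traces or dual bases. Second, no search for special subspaces or permutation polynomials is necessary. For $m\ge\ell/2$, a dimension count lets one RN cancel the interference seen by the other. For $m\le\ell/2$, the permitted bandwidth is so large that the RNs can share an ordinary interpolation between them. Codes with $r=2$ take one additional line.

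Several ingredients are due to others. Our single-erasure scheme is that of~\cite{DM} in adjoint form, and the lower bound is the counting argument of~\cite{GW}, written without dual codewords. The two-phase protocol comes from~\cite{DDKM}. Zhang and Zhang~\cite{ZZ} gave the two RNs different maps in order to cancel interference, and our choice for $m\ge\ell/2$ extends theirs. The invertibility condition in Lemma~\ref{lem:exchange} is a permutation criterion of the kind introduced in~\cite{XZWZ}. Our account of that paper rests on its abstract, and we claim no priority for the criterion or for the cases in which we verify it. Sharing an interpolation among RNs is Shum's idea~\cite{Shum} for interleaved codes, and forwarding partial sums appears in~\cite{PPR}. Our contribution is the short derivation, and the observation that these elementary schemes together cover all parameters.

Section~\ref{sec:pre} sets up the notation and the linear maps that we use, and Section~\ref{sec:lower} proves the lower bound. Sections~\ref{sec:one} and~\ref{sec:two} treat one and two erasures, and Section~\ref{sec:conclusion} concludes. Results of~\cite{source} are numbered as in its arXiv version of July 2020. None of them is used in our proofs.

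\section{Preliminaries}
\label{sec:pre}

\subsection{Definitions and Notations}

Throughout, $F=\fql$ and $1\le m\le\ell$. Elements of $F$ are \emph{symbols} and elements of $\fq$ are \emph{subsymbols}. Subspaces, dimensions, linear maps, and ranks are all taken over $\fq$. A value of a known linear map of rank $d$ can be transmitted as $d$ subsymbols.

Fix a set $A\subseteq F$ of $n$ points, let $k\ge1$, and assume that
\[
r=n-k\ge q^m .
\]
The Reed-Solomon code $\mathrm{RS}(A,k)$ consists of the vectors $(f(x))_{x\in A}$ with $f\in F[X]$ and $\deg f<k$. Multiplying a symbol by a known nonzero constant has no effect on repair, so we regard node $x$ as storing
\[
c_x=f(x)\prod_{y\in A\setminus\{x\}}(x-y)^{-1}.
\]
By interpolation, any $k$ of the symbols $c_x$ can be prescribed freely, and every other symbol is a fixed combination of them with coefficients in $F$. Moreover,
\begin{equation}
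\label{eq:check}
\sum_{x\in A}g(x)c_x=0\qquad\text{for } g\in F[X],\ \deg g<r.
\end{equation}
Indeed, by Lagrange's formula this sum is the coefficient of $X^{n-1}$ in $fg$, and $\deg(fg)\le n-2$.

\subsection{Definition and Existence of Repair Maps}

Let $I$ be the identity map of $F$, and let $\sigma(y)=y^{1/q}$ be the inverse of the Frobenius automorphism. Note that $\sigma$ is linear.

\begin{definition}
A \emph{repair map} is a map $T\colon F\to F$ of rank at most $\ell-m$ that has the form
\[
T=I+t_1\sigma+\dots+t_m\sigma^m,\qquad t_i\in F.
\]
\end{definition}

\begin{lemma}
\label{lem:exist}
Every subspace $W\subseteq F$ of dimension at most $m$ lies in the kernel of a repair map.
\end{lemma}

\begin{proof}
Enlarge $W$ so that it has a basis $w_1,\dots,w_m$, and put $T_0=I$. For $j=1,\dots,m$, let $u=T_{j-1}(w_j)$, choose $t\in F$ with $u=t\sigma(u)$, and put $T_j=(I-t\sigma)T_{j-1}$. By induction, $T_j$ vanishes at $w_1,\dots,w_j$, and $T_j-I$ is a combination of $\sigma,\dots,\sigma^j$ with coefficients in $F$. Hence $T_m$ is as required.
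\end{proof}

The map just constructed is the $q^m$-th root of the subspace polynomial $\prod_{w\in W}(y-w)$, and the proof is the usual recursion for that polynomial.

\section{A Lower Bound on the Repair Bandwidth of One Erasure}
\label{sec:lower}

In a \emph{linear} scheme for $c_\alpha$, each node $x\ne\alpha$ sends $b_x$ subsymbols that depend linearly on $c_x$, and the RN combines them linearly. The bandwidth is $\sum_{x\neq\alpha}b_x$.

\begin{proposition}
\label{pro:lower}
If $n=q^\ell$ and $r=q^m$, then every linear scheme for one erasure has bandwidth at least $(n-1)(\ell-m)$.
\end{proposition}

\begin{proof}
The scheme gives linear maps $R_x\colon F\to F$ of rank at most $b_x$ such that $c_\alpha=\sum_{x\ne\alpha}R_x(c_x)$ for all codewords. We count the pairs $(\psi,x)$ with $\psi R_x=0$, where $\psi\colon F\to\fq$ is a nonzero linear functional.

For fixed $\psi$, at least $k$ of the $n-1$ maps $\psi R_x$ are nonzero. Otherwise we could prescribe $c_x=0$ wherever $\psi R_x\neq0$, together with $\psi(c_\alpha)\ne0$, contradicting the formula for $c_\alpha$. So each $\psi$ is in at most $r-1$ pairs. Each $x$ is in at least $q^{\ell-b_x}-1$ pairs, whence
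\[
\sum_{x\ne\alpha}\big(q^{\ell-b_x}-1\big)\le(r-1)(q^\ell-1).
\]
As $n=q^\ell$, the numbers $q^{\ell-b_x}$ have arithmetic mean at most $r=q^m$. Their geometric mean is no larger, so the average of the $b_x$ is at least $\ell-m$.
\end{proof}

\section{Repairing One Erasure via Frobenius Roots}
\label{sec:one}

\textbf{Construction I.} Let $T$ be a repair map. The RN for $c_\alpha$ downloads $T\big(c_x/(x-\alpha)\big)$ from every node $x\ne\alpha$.

\begin{lemma}
\label{lem:formula}
For every repair map $T$ and every $\alpha\in A$,
\begin{equation}
\label{eq:formula}
c_\alpha+\sum_{x\in A\setminus\{\alpha\}}(x-\alpha)\,T\Big(\frac{c_x}{x-\alpha}\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Expand $T$. The terms coming from $I$, together with $c_\alpha$, add up to $\sum_{x\in A}c_x=0$. For $1\le i\le m$, the coefficient of $t_i$ is
\[
\sum_{x\ne\alpha}(x-\alpha)\,\sigma^i\Big(\frac{c_x}{x-\alpha}\Big)
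=\sigma^i\Big(\sum_{x\in A}(x-\alpha)^{q^i-1}c_x\Big).
\]
This vanishes by~\eqref{eq:check}, because $q^i-1<r$.
\end{proof}

\begin{theorem}[{\cite[Thm.~1]{source}}]
\label{thm:one}
If $r\ge q^m$, then any one erasure in $\mathrm{RS}(A,k)$ can be repaired by a linear scheme with a bandwidth of at most $(n-1)(\ell-m)$ subsymbols. If $n=q^\ell$ and $r=q^m$, no linear scheme uses less.
\end{theorem}

\begin{proof}
A repair map exists by Lemma~\ref{lem:exist}. In Construction~I each of $n-1$ nodes sends at most $\ell-m$ subsymbols, and \eqref{eq:formula} gives $c_\alpha$. Optimality is Proposition~\ref{pro:lower}.
\end{proof}

\begin{example}
Take the $[8,6]$ code over $\mathbb{F}_8$ with $q=2$, $m=1$, and $\xi^3=\xi+1$. Here $T(y)=y+y^4$ is a repair map. Suppose that $c_0$ is lost and, as in~\cite[Ex.~1]{source}, the nodes $1,\xi,\xi^2,\xi^4$ store $1,\xi^2,\xi^4,\xi$ while the other survivors store $0$. These four nodes send $0,\xi^2,\xi^4,\xi$, each as two bits, and
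\[
c_0=\xi\cdot\xi^2+\xi^2\cdot\xi^4+\xi^4\cdot\xi=1 .
\]
\end{example}

\section{Repairing Two Erasures via Frobenius Roots and Partial Sums}
\label{sec:two}

Now suppose that $c_\alpha$ and $c_\beta$ are erased, and call their replacement nodes $\RN_\alpha$ and $\RN_\beta$. A \emph{one-round} scheme has a Download Phase, in which the surviving nodes send data to the RNs, and a Collaboration Phase, in which the RNs simultaneously send each other one message.

\begin{theorem}
\label{thm:two}
If $r\ge q^m$, then any two erasures in $\mathrm{RS}(A,k)$ can be repaired by a linear one-round scheme in which each RN receives at most $(n-1)(\ell-m)$ subsymbols.
\end{theorem}

This contains Theorems~2 and~3 of~\cite{source} and the repair statements of its Corollaries~2--4, which reach the same bandwidth under additional hypotheses. We describe two schemes and then check that one of them always suffices.

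\subsection{A Scheme Based on Two Repair Maps}

\textbf{Construction II.} Let $S$ and $T$ be repair maps. Put $\delta=\beta-\alpha$, $a=c_\alpha/\delta$, and $b=c_\beta/\delta$.

\textbf{Download Phase.} Every surviving node $x$ sends $S\big(c_x/(x-\alpha)\big)$ to $\RN_\alpha$ and $T\big(c_x/(x-\beta)\big)$ to $\RN_\beta$. Each RN then knows all but two terms of its instance of~\eqref{eq:formula}, and hence knows the sum of those two. After dividing by $\delta$, $\RN_\alpha$ and $\RN_\beta$ hold, respectively,
\[
u=a+Sb\qquad\text{and}\qquad v=b+Ta .
\]

\textbf{Collaboration Phase.} $\RN_\beta$ sends $Sv$, and $\RN_\alpha$ sends $Tu$.

\begin{lemma}
\label{lem:exchange}
If $I-ST$ is invertible, then Construction~II repairs both erasures, and each RN receives at most $(n-1)(\ell-m)$ subsymbols.
\end{lemma}

\begin{proof}
The two RNs compute, respectively,
\[
u-Sv=(I-ST)a,\qquad v-Tu=(I-TS)b .
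\]
Since $\det(I-TS)=\det(I-ST)\ne0$, they recover $a$ and $b$. Each has received $n-1$ values of a repair map.
\end{proof}

\subsection{A Scheme Based on Partial Sums}

\textbf{Construction III.} Choose a set $H$ of $k$ surviving nodes, which is possible as $r\ge2$. Interpolation gives constants $\mu_x,\nu_x\in F$ such that
\[
c_\alpha=\sum_{x\in H}\mu_xc_x,\qquad c_\beta=\sum_{x\in H}\nu_xc_x .
\]
Write $F=F'\oplus F''$ with both subspaces of dimension at most $\lceil\ell/2\rceil$, and split $c_x=c'_x+c''_x$ accordingly.

\textbf{Download Phase.} Every node $x\in H$ sends $c'_x$ to $\RN_\alpha$ and $c''_x$ to $\RN_\beta$.

\textbf{Collaboration Phase.} $\RN_\beta$ sends the symbol $\sum_{x\in H}\mu_xc''_x$, and $\RN_\alpha$ sends the symbol $\sum_{x\in H}\nu_xc'_x$.

\begin{lemma}
\label{lem:split}
Construction~III repairs both erasures, and each RN receives at most $k\lceil\ell/2\rceil+\ell$ subsymbols.
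\end{lemma}

\begin{proof}
$\RN_\alpha$ adds $\sum_{x\in H}\mu_xc'_x$ to its partner's message and obtains $c_\alpha$. Likewise, $\RN_\beta$ adds $\sum_{x\in H}\nu_xc''_x$ and obtains $c_\beta$. Each has received $k$ half-symbols and one whole symbol.
\end{proof}

\subsection{Repair Schemes for All Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Since $r\ge q^m\ge2$, one of the following cases applies.

\textbf{Case 1: $m\ge\ell/2$.} Let $T$ be any repair map. Its image has dimension at most $\ell-m\le m$, so Lemma~\ref{lem:exist} gives a repair map $S$ with $ST=0$. Apply Lemma~\ref{lem:exchange}.

\textbf{Case 2: $m\le\ell/2$ and $r\ge3$.} Apply Lemma~\ref{lem:split}, noting that
\[
k\lceil\ell/2\rceil+\ell\le(k+2)\lceil\ell/2\rceil\le(n-1)(\ell-m).
\]

\textbf{Case 3: $r=2$.} Then $q=2$ and $m=1$. The map $S=T=I+\sigma$ vanishes at $1$, so it is a repair map, and $I-ST=\sigma^2$ is invertible. Apply Lemma~\ref{lem:exchange}.
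\end{proof}

\begin{example}
Let $q=2$, $\ell=8$, $m=3$, $n=256$, and $k=248$. The scheme of~\cite[Thm.~3]{source} uses $255\cdot5=1275$ bits per erasure and two rounds of collaboration. Construction~III uses $248\cdot4+8=1000$ bits and one round.
\end{example}

\begin{remark}
\label{rm:links}
The theorems of~\cite{source} bound only the total download of an RN, but the schemes there also put at most $\ell-m$ subsymbols on every link. Construction~II shares this property. In Case~2 it holds for the links from surviving nodes, while the RNs send each other $\ell$ subsymbols.

If the property is wanted, Construction~II can be used in every case treated in~\cite{source}. The hypotheses of~\cite[Thm.~2]{source} force $m\ge\ell/2$, which is Case~1. For the other cases it suffices to find a nilpotent repair map $T$ and take $S=T$. Let $p$ be the characteristic of $F$.
\begin{itemize}
\item If $\ell/m$ is a power of $p$, take $T=I-\sigma^m$. Its kernel is $\mathbb{F}_{q^m}$, and $T^{\ell/m}=I-\sigma^\ell=0$.
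\item If $\ell$ is a power of $p$, then $(I-\sigma)^\ell=0$. Take $T=(I-\sigma)^m$, which has rank at most $\ell-m$, as does the $m$-th power of any nilpotent map of $F$.
\item In general, write $\ell=sm+t$ with $0\le t<m$. The hypotheses of~\cite[Thm.~3]{source} provide $L(y)=\sum_{i=0}^ma_iy^{q^i}$ with $a_0\in\fq^*$, whose kernel $W$ has dimension $m$ and satisfies $W\subseteq\im L^{s-1}$ and $\dim(W\cap\im L^s)\ge t$. Thus
\[
\dim\ker L^{s+1}=\sum_{j=0}^{s}\dim(W\cap\im L^j)\ge sm+t=\ell,
\]
so $L/a_0$ is nilpotent of rank $\ell-m$. The same holds for its adjoint under the trace form, $T=\sum_{i=0}^m\sigma^i(a_i/a_0)\,\sigma^i$, which is therefore a repair map.
\end{itemize}
\end{remark}

\section{Conclusions}
\label{sec:conclusion}

Formula~\eqref{eq:formula} and a shared interpolation repair one or two erasures with $(n-1)(\ell-m)$ subsymbols per erasure whenever $r\ge q^m$. This reproves the main result of~\cite{source} and answers, for two erasures, its question about schemes for all parameters. We do not claim that this bandwidth is optimal for two erasures, and Construction~III often uses less. We have also not shown, for all parameters with $m<\ell/2$, that the link between the two RNs can be limited to $\ell-m$ subsymbols as well.

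\end{document}
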